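# Higher divergences: non-vanishing in every rank, and the full cohomology in a stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the free associative algebra of rank $n$. For $n\ge2$ we prove that Taniguchi's higher divergence cocycles and all their external products are linearly independent in $H^*(\operatorname{Der}A;|A|^{\otimes m})$. In degrees at most $n-3$ they form a basis. We also prove the uniqueness conjecture for the double divergence for $n\geq3$. Finally, the higher cobrackets are non-trivial in every odd degree on necklace Lie algebras of rank at least 3 and on completed Goldman Lie algebras of genus at least 2.

## 1. Introduction

Let $K$ be a field of characteristic zero. Put
$$A=K\langle x_1,\dots,x_n\rangle,\qquad |A|=A/[A,A],\qquad A^e=A\otimes A^{op},\qquad D=\operatorname{Der}A .$$
Cohomology means ordinary Chevalley–Eilenberg cohomology, with no continuity or locality condition. We write $h\partial_{x_i}$ for the derivation that sends $x_i$ to $h$ and kills the other generators.

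The Jacobian $J(f)\in \operatorname{Mat}_n(A^e)$ of $f\in D$ is defined by $d(f(x_i))=\sum_jJ(f)_{ij}\cdot dx_j$ in $\Omega^1A$. By the chain rule, the 1-cochain $J$ satisfies $dJ=J^2$. For odd $k$ we therefore get a cocycle
$$\Phi_k=|\operatorname{tr}J^k|,\qquad \Phi_k(f_1,\dots,f_k)=\sum_{\gamma\in S_k}\operatorname{sgn}(\gamma)\,\big|\operatorname{tr}J(f_{\gamma(1)})\cdots J(f_{\gamma(k)})\big|\in|A|^{\otimes2}.$$
Up to sign, this is the cocycle $\operatorname{Div}_k^{\nabla_W}\circ\mathrm{alt}$ of Taniguchi [T]. The cocycle $\Phi_1$ is the double divergence of [AKKN]. Write $\Phi_k^\circ$ for $\Phi_k$ followed by the exchange of the two tensor factors.

### Previous results

* Taniguchi [T, Theorem 4.15] states that $[\Phi_k]\neq0$ for odd $k$. His proof restricts $\Phi_k$ to $\mathfrak{gl}_n\subset D$, where it becomes, up to sign,
$$\varphi_k(X_1,\dots,X_k)=\sum_\gamma\operatorname{sgn}(\gamma)\operatorname{tr}(X_{\gamma(1)}\cdots X_{\gamma(k)}).$$
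For odd $k$, this class is non-zero when $k\le 2n-1$ [F, Theorem 2.1.6] and zero otherwise, by Amitsur–Levitzki. So the argument covers only $k\le2n-1$. Some restriction is necessary: for $n=1$ and $k\ge3$ we have $\Phi_k=0$.
* Baudat [B] records a conjecture of Alekseev and collaborators: every degree-preserving 1-cocycle $D\to|A|^{\otimes2}$ is a combination of $\Phi_1$ and $\Phi_1^\circ$. For $n\ge3$ she proves this on derivations whose degree lies in a range bounded by $n$.
* Dotsenko [D] computes the homology of derivation algebras of free algebras over augmented operads, with finite-dimensional tensor coefficients, as $n\to\infty$. Our coefficients have unbounded degree, so the usual stable range of invariant theory does not by itself determine their cohomology for any fixed $n$.

### New results

A *weighted matching* on $\{1,\dots,m\}$ is a set $\Gamma$ of disjoint ordered pairs $(\alpha,\beta)$, $\alpha\ne\beta$, each with an odd weight $k_{\alpha\beta}\geq 1$. Its degree is the sum of its weights. Let $\Phi_\Gamma\in C^{\deg\Gamma}(D;|A|^{\otimes m})$ be the cup product, in order of increasing $\alpha$, of the cocycles $\Phi_{k_{\alpha\beta}}$ placed in the factors $(\alpha,\beta)$. The unmatched factors carry $|1|$.

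Put $x=x_1$ and $y=x_2$. For $\nu\geq1$, let $\mathfrak i_\nu\subset D$ be the Lie subalgebra of all $h\partial_y$ such that $h\in K\langle x,y\rangle$ is a polynomial identity of $\nu\times\nu$ matrices.

**Theorem A.** *Let $n\ge2$, and let $\mathfrak d\subset D$ be any Lie subalgebra containing some $\mathfrak i_\nu$. For every $m$, the classes $[\Phi_\Gamma]$ are linearly independent in $H^*(\mathfrak d;|A|^{\otimes m})$. In particular, $[\Phi_k]$ and $[\Phi_k^\circ]$ are independent for every odd $k$.*

*The same holds for the group algebra of the free group of rank $n\geq2$. For either algebra, one may replace $\Phi_k$ by $\operatorname{Div}^\nabla_k\circ\mathrm{alt}$ for any flat connection $\nabla$ on $\Omega^1A$.*

For example, $\mathfrak d$ may be $D$, or the algebra of derivations vanishing to any prescribed order at the origin.

**Theorem B.**

1. *If $n\ge k+3$, the classes $[\Phi_\Gamma]$ of degree $k$ form a basis of $H^k(D;|A|^{\otimes m})$, for every $m$. In particular, for $1\le k\le n-3$,*
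$$H^k(D;|A|^{\otimes2})=\begin{cases}K[\Phi_k]\oplus K[\Phi_k^\circ]&k\text{ odd},\\0&k\text{ even}.\end{cases}$$
2. *If $n\ge3$, every degree-preserving 1-cocycle $D\to|A|^{\otimes2}$ is a combination of $\Phi_1$ and $\Phi_1^\circ$.*

**Theorem C.** *Let $k$ be odd.*

1. *Let $W$ have finite dimension at least 3 and a non-zero skew-symmetric pairing. Then $\delta_k^{\mathrm{Ham},\nabla_W}\circ\mathrm{alt}=\pm\mathrm{Ham}^*\Phi_k$ is non-zero in $H^k(|T(W)|;|T(W)|^{\otimes2})$.*
2. *Let $\pi$ be the fundamental group of a compact connected oriented surface of genus at least 2 with non-empty boundary. The higher Turaev cobracket $\delta_k^{\sigma,\nabla_{\mathcal C}}\circ\mathrm{alt}$ of [T, Remark 2.7] is non-zero in $H^k(\widehat{|K\pi|};|K\pi|^{\hat\otimes2})$. Completions are with respect to the augmentation ideal.*

By [T, Theorem 3.4], the cocycle in C(1) is, up to sign, the antisymmetrised Merkulov–Willwacher operation [MW] of the $k$-gon.

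We do not determine the whole cohomology outside the ranges in Theorem B. We also leave open B(2) for $n=2$, C(1) for $\dim W=2$, and C(2) without completion.

## 2. Proof of Theorem A

We detect the classes on derivations that vanish at a large representation $\rho$ of $A$. We first build cycles in an auxiliary Lie algebra. We then realise them using orthogonal variables $\chi_s$, and finally replace the $\chi_s$ by polynomials in $x$.

### 2.1. An auxiliary Lie algebra

The first lemma is a form of the standard lifting of homotopy idempotents.

**Lemma 2.1.** *Let $\mathcal U$ be a non-unital dg algebra in homological degrees $\ge0$, with a dg algebra map $\mathrm{ev}:\mathcal U\to K$. Suppose $e_0$ has degree 0, $\mathrm{ev}(e_0)=1$, and $e_0^2-e_0$ is a boundary. Then $H_*(\mathfrak{gl}_r(\mathcal U))\to H_*(\mathfrak{gl}_r(K))$ is onto.*

*Proof.* Let $\Omega$ be the free non-unital algebra on generators $e_j$ of degree $j\geq0$, with
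$$de_j=o_j:=\sum_{a+b=j-1}(-1)^ae_ae_b-[j\text{ odd}]\,e_{j-1}.$$
This is the cobar–bar resolution of the non-unital algebra $K$ [LV, §2.3]. Thus $\Omega\to K$, $e_0\mapsto1$, is a quasi-isomorphism, and it induces an isomorphism on $H_*(\mathfrak{gl}_r(-))$. It suffices to construct a dg algebra map $\Omega\to\mathcal U$ with the given value on $e_0$.

The hypothesis provides $e_1$. Put
$$T_j(v)=e_0v+(-1)^jve_0-[j\text{ even}]\,v .$$
For $j\ge1$, the element $o_{j+1}-T_j(e_j)$ of $\Omega$ involves only $e_1,\dots,e_{j-1}$.

Suppose $e_0,\dots,e_{j-1}\in\mathcal U$ have been chosen, with $j\ge2$. Then $o_j$ is a cycle of $\mathcal U$. The identity $do_{j+1}=0$ in $\Omega$ shows that $T_j[o_j]=0$ in $H_{j-1}(\mathcal U)$.

On this space, left and right multiplication by $e_0$ are commuting projections. Inspecting their four joint eigenspaces gives $\ker T_j=\operatorname{im}T_{j-1}$. Adding a cycle $v$ to $e_{j-1}$ changes $o_j$ by $T_{j-1}(v)$. We can therefore make $o_j$ a boundary and choose $e_j$. Each generator is modified at most once, and $e_0$ never. ∎

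Fix $r\ge1$. Put
$$E=K\langle t,w_1,\dots,w_r\rangle,\qquad E'=K\langle t',w'_1,\dots,w'_r\rangle,\qquad U=tE\otimes t'E'.$$
The derivations $\tau_j=(t^3-t^2)\partial_{w_j}$ and $\tau_j'=(t'^3-t'^2)\partial_{w'_j}$ of $U$ span an abelian Lie algebra $\mathfrak t$. Let
$$\mathfrak h=\mathfrak t\ltimes\mathfrak{gl}_r(U).$$
Setting $t=t'=1$ and $w_j=w_j'=0$, and killing $\mathfrak t$, defines a Lie algebra map $\mathrm{ev}:\mathfrak h\to\mathfrak{gl}_r(K)$.

**Proposition 2.2.** *The map $H_k(\mathfrak h)\to H_k(\mathfrak{gl}_r(K))$ is onto for $k\le r$.*

*Proof.* Let $\mathcal U=tK\langle t,\varepsilon\rangle\otimes t'K\langle t',\varepsilon'\rangle$, where $\varepsilon,\varepsilon'$ have degree 1 and
$$d\varepsilon=t^3-t^2,\qquad d\varepsilon'=t'^3-t'^2 .$$
Let $\mathrm{ev}$ set $t=t'=1$ and $\varepsilon=\varepsilon'=0$. Since $t^6-t^3=d(t\varepsilon(1+t+t^2))$, Lemma 2.1 applies with $e_0=t^3\otimes t'^3$. It remains to construct, in degrees $\le r$, a chain map $C_*(\mathfrak{gl}_r(\mathcal U))\to C_*(\mathfrak h)$ compatible with $\mathrm{ev}$.

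We have $C_*(\mathfrak h)=\Lambda\mathfrak t\otimes C_*(\mathfrak{gl}_r(U))$. Choose the exterior generators $\theta_j=\pm\tau_j$ and $\theta_j'=\pm\tau'_j$ so that the differential is $\partial_{\mathfrak{gl}}+\Delta+\Delta'$, where
$$\Delta=\sum_j\frac{\partial}{\partial\theta_j}\,\tau_j,\qquad \Delta'=\sum_j\frac{\partial}{\partial\theta'_j}\,\tau'_j .$$
The substitution $\varepsilon\mapsto\sum\theta_jw_j$, $\varepsilon'\mapsto\sum\theta_j'w_j'$ is a graded algebra map $\mathcal U\to\Lambda\mathfrak t\otimes U$. With the Koszul sign rule, it induces a map $\kappa$ on chains that commutes with the bracket parts of the differentials.

Let $\xi$ be a monomial chain of degree $\le r$ with $l$ occurrences of $\varepsilon$ and $l'$ of $\varepsilon'$. As $\theta_j^2=0$, the chain $\kappa\xi$ is a sum over assignments of *distinct* indices to the occurrences of $\varepsilon$, and likewise for $\varepsilon'$. In each term, $\Delta$ replaces one factor $\theta_jw_j$ by $t^3-t^2$, with its Koszul sign. Each resulting term arises from $r-l+1$ values of $j$. Hence
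$$\Delta\kappa\xi=(r-l+1)\,\kappa\, d_\varepsilon\xi,$$
where $d_\varepsilon$ is the part of the internal differential acting on $\varepsilon$. The same holds with primes. So
$$\xi\longmapsto\frac{(r-l)!\,(r-l')!}{(r!)^2}\,\kappa\xi$$
is the required chain map. ∎

### 2.2. Replacing orthogonal variables by polynomials

Let $S$ be a finite ordered set, and choose distinct non-zero scalars $\lambda_s$ for $s\in S$. Put
$$P=K[\chi_s:s\in S],\qquad R_S=P/(\chi_s\chi_{s'}:s\ne s').$$
Map $P$ and $R_S$ to $K^S$ by sending $\chi_s$ to the $s$-th idempotent. Map $K[x]$ to $K^S$ by $x\mapsto(\lambda_s)_s$.

For $R$ any of these four algebras, let $R\langle y\rangle=R*K[y]=\bigoplus_lR^{\otimes(l+1)}$. Let $\mathfrak g(R)=R\langle y\rangle\partial_y$ be the Lie algebra of derivations killing $R$. It is functorial in $R$, and $\mathfrak g(K[x])\subset D$.

Fix $Y\in\operatorname{End}(K^S)$. Let $\rho$ be the representation of $R\langle y\rangle$ in which $R$ acts by diagonal matrices and $y$ acts by $Y$. Put
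$$\mathfrak s(R)=\{h\partial_y:\rho(h)=0\}.$$
This is a Lie subalgebra, and it is the preimage of $\mathfrak s(K^S)$.

**Lemma 2.3.** *Let $z\in\Lambda^k\mathfrak s(R_S)$ be a cycle. Suppose that each monomial derivation occurring in $z$ involves more than $\nu$ distinct variables $\chi_s$. Then there is a cycle $z'\in\Lambda^k(\mathfrak s(K[x])\cap\mathfrak i_\nu)$ with the same image as $z$ in $\Lambda^k\mathfrak s(K^S)$.*

*Proof.* Lift $z$ monomial by monomial to $\tilde z\in\Lambda^k\mathfrak s(P)$. Let $L\geq1$ bound its total degree in the $\chi_s$. Choose $\ell_s\in K[x]$ with $\ell_s(\lambda_{s'})=\delta_{ss'}$. In commuting variables $u_{s,a}$, $1\le a\le L$, consider
$$F=\prod_{s,a}\ell_s(u_{s,a})\ \prod_{s<s'}\prod_{a,b}\frac{u_{s,a}-u_{s',b}}{\lambda_s-\lambda_{s'}} .$$
For each $s$, this is symmetric in $u_{s,1},\dots,u_{s,L}$. The symmetric tensors in $(\ell_sK[x])^{\otimes L}$ are spanned by the powers $c^{\otimes L}$ with $c(\lambda_s)=1$, by polarisation and Zariski density. So there is a finite expansion
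$$F=\sum_c\mu(c)\prod_{s,a}c_s(u_{s,a}),\qquad \mu(c)\in K,$$
over tuples $c=(c_s)$ of polynomials with $c_s(\lambda_{s'})=\delta_{ss'}$.

Setting every $u_{s,a}$ equal to $\lambda_s$ gives $\sum\mu(c)=1$. Doing so for all but $l\le L$ of the variables gives
$$\sum_c\mu(c)\,c_{s_1}(v_1)\cdots c_{s_l}(v_l)=0\quad\text{if } v_i=v_j\text{ and }s_i\ne s_j\text{ for some }i,j.\tag{1}$$
Here the $v_i$ may be variables or scalars.

Each $c$ defines an algebra map $P\to K[x]$, $\chi_s\mapsto c_s$, compatible with the maps to $K^S$. Put
$$z'=\sum_c\mu(c)\,c_*\tilde z\in\Lambda^k\mathfrak s(K[x]).$$
This has the required image.

Since $z$ is a cycle, every monomial of $\partial\tilde z$ has a tensor factor in $P$ divisible by some $\chi_s\chi_{s'}$ with $s\neq s'$. Identify tensor powers of $K[x]$ with polynomial rings. Then (1) gives $\partial z'=\sum\mu(c)c_*\partial\tilde z=0$.

Finally, view $z'$ as an antisymmetric tensor in $K\langle x,y\rangle^{\otimes k}$. Evaluate its first factor on a pair of $\nu\times\nu$ matrices with $x$ diagonal, and expand in matrix entries. In each term, more than $\nu$ different $c_s$ are evaluated at the $\nu$ eigenvalues of $x$. Two of them are evaluated at the same point, so the result is zero by (1). Diagonalisable matrices are Zariski dense, so the first factor lies in the ideal of identities. By antisymmetry, $z'\in\Lambda^k\mathfrak i_\nu$. ∎

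### 2.3. The cycles

Fix a degree $k\ge1$. Put $r=k$, $N=r+\nu$ and $S=\{1,\dots,m\}\times\mathbb Z/N$. Call the pairs $((\alpha,i-1),(\alpha,i))$ *consecutive*. Let $Y$ be the sum of the matrix units $E_{ss'}$ over consecutive pairs. Then $K^S=V_1\oplus\dots\oplus V_m$, where each $V_\alpha$ is an $N$-dimensional subrepresentation. Extend $\rho$ to $A$ by $\rho(x_i)=1$ for $i\ge3$.

The functional $\omega=\operatorname{tr}_{V_1}\otimes\dots\otimes\operatorname{tr}_{V_m}$ on $|A|^{\otimes m}$ is invariant under $\mathfrak s(K[x])$. On any subalgebra of $\mathfrak s(K[x])$, it therefore takes coboundaries to coboundaries with trivial coefficients.

For $f=h\partial_y\in\mathfrak s(R)$, let $\mathcal L(f)$ be the derivative of $\rho(h)$ with respect to $Y$. It is an operator on $\operatorname{End}(K^S)$ that preserves each block $\operatorname{Hom}(V_\beta,V_\alpha)$. It depends only on the image of $f$ in $\mathfrak s(K^S)$.

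For $R=K[x]$, only the $y$-row of $J(f)$ is non-zero. Also, the operator $X\mapsto \rho(a)X\rho(b)$ on $\operatorname{Hom}(V_\beta,V_\alpha)$ has trace $\operatorname{tr}_{V_\alpha}(a)\operatorname{tr}_{V_\beta}(b)$. Therefore
$$(\operatorname{tr}_{V_\alpha}\otimes\operatorname{tr}_{V_\beta})\,\Phi_j=\operatorname{tr}\big(\mathcal L^j\mid\operatorname{Hom}(V_\beta,V_\alpha)\big).\tag{2}$$

Fix $\alpha\neq\beta$. In $R_S\langle y\rangle$ put $a_i=\chi_{(\alpha,i-1)}\,y\,\chi_{(\alpha,i)}$, and for $1\le i\le r$ put
$$q_i=a_1\cdots a_i,\qquad p_i=a_{i+1}\cdots a_N,\qquad t=a_1\cdots a_N,\qquad w_i=q_iyp_i .$$
Define primed elements in the same way using $\beta$, and put $z_i=q_iyp_1'$. Orthogonality of the $\chi_s$ gives
$$q_ip_j=\delta_{ij}t,\qquad q_i'p_j'=\delta_{ij}t',\qquad q_ip_j'=q_i'p_j=0.\tag{3}$$

For words $u\in E$ and $u'\in E'$, write $\bar u'$ for $u'$ reversed. Define $\psi:\mathfrak h\to\mathfrak g(R_S)$ by
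$$\psi(\tau_j)=p_j(t-1)q_j\,\partial_y,\qquad \psi(\tau_j')=p_j'(t'-1)q_j'\,\partial_y,$$
$$\psi\big((tu\otimes t'u')E_{ij}\big)=-p_i\,u\,z_j\,\bar u'\,q_1'\,\partial_y .$$

Each coefficient of $\partial_y$ begins with $\chi_s$ and ends with $\chi_{s'}$ for a non-consecutive pair $(s,s')$. So these derivations kill all the $a_i$, and hence all the $p_i,q_i,t$, primed or not. By (3) they act on the elements $w_l,w'_l,z_l$ as follows:

* $\psi(\tau_j)$ sends $w_j$ to $t^3-t^2$ and kills the others, and similarly for $\psi(\tau_j')$;
* $\psi((tu\otimes t'u')E_{ij})$ sends $z_i$ to $-tu\,z_j\,\bar u't'$ and kills the others.

Evaluating commutators on $y$ now shows that $\psi(\mathfrak t)$ is abelian and that, for $\tau\in\mathfrak t$ and $\xi,\eta\in U$,
$$[\psi(\tau),\psi(\xi E_{ij})]=\psi(\tau(\xi)E_{ij}),$$
$$[\psi(\xi E_{ij}),\psi(\eta E_{ab})]=\delta_{ja}\psi(\xi\eta E_{ib})-\delta_{bi}\psi(\eta\xi E_{aj}).$$
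Thus $\psi$ is a Lie algebra map. The images for disjoint pairs $(\alpha,\beta)$ commute, again by orthogonality.

Within the block $\alpha$ we have $\rho(p_i)=E_{i0}$, $\rho(q_i)=E_{0i}$ and $\rho(t)=E_{00}$. Moreover $\rho(w_i)=\rho(w'_i)=\rho(z_i)=0$. Hence $\psi$ takes values in $\mathfrak s(R_S)$.

Let $Z$ be the span of the matrix units of non-consecutive pairs. Each operator in $\mathcal L(\psi(\mathfrak h))$ has image in $Z$, so traces of their products can be computed on $Z$. In directions belonging to $Z$, all the $a_i$ and $a_i'$ have derivative zero. It follows that, for $v\in\mathfrak h$, the operator $\mathcal L(\psi (v))$

* acts by the matrix $-\mathrm{ev}(v)$ on the span of $E_{(\alpha,1),(\beta,1)},\dots,E_{(\alpha,r),(\beta,1)}$, and
* kills all other matrix units in $Z$.

Now let $\Gamma$ be a weighted matching of degree $k$. For each pair of $\Gamma$, Proposition 2.2 gives a cycle of $\mathfrak h$ of degree $k_{\alpha\beta}$ on which $\mathrm{ev}^*\varphi_{k_{\alpha\beta}}$ is non-zero. Apply the corresponding maps $\psi$ and take the wedge product. This is a cycle $z_\Gamma$ of $\mathfrak s(R_S)$.

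Each $p_i$ and $p_i'$ involves at least $N-r+1>\nu$ distinct variables $\chi_s$. So Lemma 2.3 gives a cycle $z'_\Gamma$ of $\mathfrak s(K[x])\cap\mathfrak i_\nu$.

Let $\Gamma'$ be any weighted matching of degree $k$. By (2) and the description of $\mathcal L$, the number $\omega\Phi_{\Gamma'}(z'_\Gamma)$ vanishes if $\Gamma'$ contains an ordered pair not in $\Gamma$. Otherwise, comparing degrees in each copy of $\mathfrak h$ shows that it vanishes unless $\Gamma'=\Gamma$. For $\Gamma'=\Gamma$ it is, up to sign, a power of $N$ times the product of the chosen non-zero values. This proves linear independence.

The matrices $\rho(x_i)$ are invertible, so the same cycles work for the group algebra. Finally, [T] defines $\operatorname{Div}^\nabla_k$ using $c_\nabla(f)=(i_f\otimes\mathrm{id})\nabla-L_f$. If $f(A)\subset\ker\rho$, the first term has coefficients in $\ker(\rho\otimes\rho)$. So the numbers just computed do not depend on $\nabla$. This proves Theorem A. ∎

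## 3. Proof of Theorem B

Put $M=|A|^{\otimes m}$, and let $M^\vee$ be its graded dual. The Euler derivation acts null-homotopically on cochains, so cohomology is computed by the degree-preserving cochains. Hence
$$H^k(D;M)\cong H_k(D;M^\vee)^*.$$
Adding a generator gives inclusions $D_n\subset D_{n+1}$ and $M_n^\vee\subset M^\vee_{n+1}$. The latter is dual to $x_{n+1}\mapsto0$. We first prove stability in a range independent of word length, and then compute the limit.

### 3.1. Stability

Let $n\geq3$, $R=K\langle x_1,x_2\rangle$ and $V=\operatorname{span}(x_3,\dots,x_n)$. Grade everything by degree in $V$. Then $D=\mathfrak a\oplus\mathfrak p$, where the abelian subalgebra $\mathfrak a=\operatorname{Hom}(V,R)$ has degree $-1$ and $\mathfrak p$ has degrees $\ge0$.

Let $M^\vee_l$ be the graded dual of the part of $M$ of $V$-degree $l$. The differential computing $H_*(\mathfrak a;M^\vee)$ maps $\Lambda^p\mathfrak a\otimes M_l^\vee$ to $\Lambda^{p-1}\mathfrak a\otimes M^\vee_{l+1}$.

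**Lemma 3.1.** *This complex is exact at $\Lambda^p\mathfrak a\otimes M^\vee_l$ whenever $l\ge1$.*

*Proof.* Call the words $b_j=x_1^2(x_2x_1)^jx_2^2$, $j\ge1$, *markers*. A marker contains $x_1^2$ only at its start and $x_2^2$ only at its end. So two occurrences of markers in a cyclic word are equal or disjoint.

In a tuple of cyclic words, call each occurrence of a marker or of one of $x_3,\dots,x_n$ a *slot*. Replacing the content of a slot by another marker or such letter neither creates nor destroys other slots.

Let $B$ be the span of the markers, and put $\mathfrak n=\operatorname{Hom}(V,B)\subset\mathfrak a$. Group the monomials of $M$ according to what remains when their slots are left blank. This writes $M$, as an $\mathfrak n$-module, as a direct sum of modules $((B\oplus V)^{\otimes L})_G$. Here $G$ is a finite group permuting the slots, and $\mathfrak n$ acts in the standard way.

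We claim that $H_*(\mathfrak n;M^\vee)$ is concentrated in $l=0$. A chain involves only finitely many markers. So it suffices to prove the following: if $B'$ has finite dimension $s\ge L+p$ and $\mathfrak n'=\operatorname{Hom}(V,B')$, then $H^p(\mathfrak n';(B'\oplus V)^{\otimes L})$ is concentrated in $l=0$.

Apply Kostant's theorem [Ko] to the nilradical $\mathfrak n'$ in $\mathfrak{gl}(B'\oplus V)$. For irreducible coefficients of highest weight $\lambda$, it says that $H^p$ is a sum of $\mathfrak{gl}(B')\times\mathfrak{gl}(V)$-modules of highest weights $w(\lambda+\varrho)-\varrho$. Here $\varrho$ is half the sum of the positive roots, and $w^{-1}$ runs over the $(s,\dim V)$-shuffles of length $p$.

Such a shuffle fixes $1,\dots,s-p$. Our $\lambda$ is a partition with at most $L\le s-p$ parts, so $w\lambda=\lambda$. Since $\varrho-w\varrho$ is a sum of $p$ roots of $\mathfrak n'$, the element $\mathrm{id}_V$ acts on $H^p$ by $p$. On $p$-cochains with values of $V$-degree $l$, it acts by $p+l$. Thus $l=0$, which proves the claim.

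The lemma follows from the Hochschild–Serre spectral sequence with first page $\Lambda(\mathfrak a/\mathfrak n)\otimes H_*(\mathfrak n;M^\vee)$, which respects the grading by $p+l$. ∎

**Proposition 3.2.** *The map $H_k(D_n;M_n^\vee)\to H_k(D_{n+1};M^\vee_{n+1})$ is an isomorphism for $k\le n-3$.*

*Proof.* The chain complex is a semisimple $\mathfrak{gl}(V)$-module, and $\mathfrak{gl}(V)\subset D$ acts trivially on its homology. So we may pass to coinvariants.

Give the part of $\Lambda^i\mathfrak p\otimes\Lambda^p\mathfrak a\otimes M^\vee$ whose first factor has $V$-degree $e$ the filtration degree $i+e$. The action of $\mathfrak a$ on $M^\vee$ preserves this degree. Every other term of the differential lowers it, because it either removes a factor from $\mathfrak p$ or lowers the degree of one. The filtration is bounded below and exhaustive. In total degree $k$, its first page is
$$\bigoplus_{i+p=k}\big(\Lambda^i\mathfrak p\otimes H_p(\mathfrak a;M^\vee)\big)_{\mathfrak{gl}(V)}.\tag{4}$$

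By Lemma 3.1, $H_p(\mathfrak a;M^\vee)$ is a polynomial functor of degree $p$ in $V^*$. The space $\Lambda^i\mathfrak p$ is a sum of polynomial functors of $V$ and $V^*$, of degree at most $i$ in $V^*$. So (4) is, compatibly with stabilisation, a sum of direct summands of the spaces
$$(V^{\otimes b}\otimes V^{*\otimes b})_{\mathfrak{gl}(V)},\qquad b\le k.$$
By the fundamental theorems of invariant theory, stabilisation is always injective on these spaces, and it is bijective when $\dim V\ge b$.

The first page of the mapping cone therefore vanishes in degrees $\le\dim V=n-2$. So does its homology. ∎

### 3.2. The limit

**Proposition 3.3.** *The dimension of $\varinjlim_nH_k(D_n;M_n^\vee)$ is the number of weighted matchings of degree $k$.*

*Proof.* We pass to graphs by invariant theory, following the method of [F, LQ, D].

*Step 1: the graph complex.* For a finite set $X$, let $M(X)$ be the multilinear part of $M$ in variables indexed by $X$. The limit of the complexes of $\mathfrak{gl}_n$-coinvariants is spanned in degree $k$ by the following decorated graphs.

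* There are $k$ vertices, ordered up to sign.
* Each vertex has one output and an ordered, possibly empty, list of inputs.
* Each output is joined to an input, and different outputs are joined to different inputs.
* The set $X$ of unused inputs, called leaves, is decorated by a functional in $M(X)^*$.

To obtain a chain from a graph, give each input its own generator. A vertex then represents the derivation sending the generator of its output to the word of its inputs.

The differential has two kinds of terms. The bracket contracts an edge between distinct vertices. The action on $M^\vee$ *absorbs* a vertex whose inputs are all leaves. That vertex becomes a leaf, and the decoration changes by the transpose of substitution.

Every vertex has exactly one outgoing edge, so the graph consists of oriented cycles with trees attached. Filter by the number $j$ of vertices on cycles. In the associated graded complex, edges on cycles are not contracted.

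The cycle edge entering a cycle vertex splits its other inputs into a left list and a right list. Regard these two lists as roots of trees. Then
$$\mathrm{gr}_j=\big(K[S_j]\otimes\mathrm{sgn}\otimes\mathcal T_{2j}\big)_{S_j},$$
shifted up by $j$. The permutation records the cycles, and $S_j$ acts by relabelling. The complex $\mathcal T_p$ consists of decorated planar forests with $p$ numbered roots, graded by the number of non-root vertices.

*Step 2: removing the trees.* We show that $\mathcal T_p$ has homology $M(\{1,\dots,p\})^*$, concentrated in degree 0.

Let $\mathcal F$ be the category of finite sets and maps with linearly ordered fibres. Substitution makes $X\mapsto M(X)^*$ a covariant functor on $\mathcal F$. Put
$$Q_p(X)=\bigoplus_{F}K\,\mathcal F(X,\operatorname{leaves}F),$$
where $F$ runs over undecorated planar forests with $p$ roots. Thus the leaves carry possibly empty words, which together use each element of $X$ once. The differential contracts edges and absorbs vertices, the latter by concatenating words. By Yoneda's lemma, $\mathcal T_p=Q_p\otimes_{\mathcal F}M(-)^*$.

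Concatenation of all the words augments $Q_1(X)$ to $K\mathcal F(X,\{1\})$. The augmented complex has the usual bar contraction, which adds a new root with the old root as its only input. Indeed, contracting the new edge returns the original tree. Absorbing the old root is possible only in degree 0, where it gives the augmentation term. All other terms cancel in pairs.

We have
$$Q_p(X)=\bigoplus_{X=X_1\sqcup\dots\sqcup X_p}\ \bigotimes_iQ_1(X_i).$$
So $Q_p$ is a projective resolution of the projective functor $K\mathcal F(-,\{1,\dots,p\})$. This proves the assertion about $\mathcal T_p$.

*Step 3: chord diagrams.* By Step 2, $\mathrm{gr}_j$ has homology only in degree $j$. The homology we want is therefore that of the first page. The dual of this page is the subcomplex spanned by the antisymmetrisations of the cochains
$$(f_1,\dots,f_j)\longmapsto\sum_{a_1,\dots,a_j}\mu\big(J(f_1)_{a_1a_{\gamma(1)}},\dots,J(f_j)_{a_ja_{\gamma(j)}}\big).$$
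Here $\gamma\in S_j$, and $\mu\in M(\{1,\dots,2j\})$ is regarded, by substitution, as a $D$-equivariant map $(A\otimes A)^{\otimes j}\to M$. By Step 2, the only relations are the signed relabellings.

A monomial $\mu$ is a diagram of $j$ chords on $m$ numbered oriented circles, where each chord has a left end and a right end. Say that a chord $v'$ *follows* $v$ if the following three conditions hold:

* $\gamma(v)=v'$;
* the left end of $v'$ comes immediately after that of $v$;
* the right end of $v'$ comes immediately before that of $v$.

Since $dJ=J^2$, the differential is the signed sum of all ways of replacing one chord by two chords, the second following the first.

The relation "follows" partitions the chords into maximal paths and cycles, which we call open and closed *ladders*. The differential lengthens one ladder. It does not change the diagram obtained by collapsing every ladder to one chord. The complex therefore splits according to this collapsed diagram. Each summand is a tensor product of one complex per ladder, taken modulo a finite symmetry group.

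For an open ladder, the complex has one generator $J^l$ for each $l\ge1$. We have $dJ^l=J^{l+1}$ for odd $l$ and $dJ^l=0$ for even $l$. This complex is acyclic.

The left ends of a closed ladder fill one circle, and its right ends fill another. Rotation of a closed ladder of length $l$ has sign $(-1)^{l-1}$. So its complex has one generator for each odd $l$, and zero differential.

The cohomology thus has a basis of diagrams consisting only of closed ladders of odd lengths. These are exactly the weighted matchings. ∎

Propositions 3.2 and 3.3 give the dimension of $H^k(D;M)$ for $n\geq k+3$. Theorem A supplies that many independent classes. This proves B(1).

### 3.3. Proof of B(2)

Let $c$ be a degree-preserving cocycle. Its values on $\mathfrak{gl}_n$ are multiples of the invariant $|1|\otimes|1|$. The cocycle identity then shows that $c$ is $\mathfrak{gl}_n$-equivariant, hence $GL_n$-equivariant. In particular, $c$ preserves multidegrees.

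Now let $R=K\langle x_1,\dots,x_{n-1}\rangle$ and $z=x_n$. Then $c(R\partial_z)=0$ and $c(\operatorname{Der}R)\subset|R|^{\otimes2}$. For $a,b\in R$ put
$$T(a,b)=c(azb\,\partial_z)\in|R|^{\otimes2}.$$
The cocycle identity shows that $T$ is $\operatorname{Der}R$-equivariant. Applied to $[azb\,\partial_z,a'z\,\partial_z]$, it also gives $T([a,a'],b)=0$.

By multidegree, there are scalars $\lambda_1,\dots,\lambda_4$ such that
$$T(a,b)=\lambda_1|a|\otimes|b|+\lambda_2|b|\otimes|a|+\lambda_3|ab|\otimes|1|+\lambda_4|1|\otimes|ab|$$
for $(a,b)=(x_1,x_2)$. The element $x_1\otimes x_2$ generates $R\otimes R$ as a $\operatorname{Der}R$-module: apply $a\partial_{x_1}$ and then $b\partial_{x_2}$. So the formula holds for all $a,b$. Taking $a=[x_1,x_2]$ and $b=x_1x_2$ gives $\lambda_3=\lambda_4=0$.

Subtract $\lambda_1\Phi_1+\lambda_2\Phi_1^\circ$ from $c$. Then $c(h\partial_z)=0$ whenever $h$ has $z$-degree at most 1. Suppose $h$ has $z$-degree $l+1\ge2$. By induction, for every $b\in R$,
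$$(b\partial_z)\cdot c(h\partial_z)=c([b\partial_z,h\partial_z])=0 .$$
Choose for $b$ a marker that does not occur in $c(h\partial_z)$. Each monomial on the left contains $b$ exactly once. Replacing that occurrence by $z$ gives $l\,c(h\partial_z)=0$.

Thus $c$ vanishes on $A\partial_z$. By equivariance under permutations of the generators, $c=0$. ∎

## 4. Proof of Theorem C

**Part (1).** Recall that
$$\mathrm{Ham}(|v_1\cdots v_l|)(v)=\sum_i\langle v_i,v\rangle\, v_{i+1}\cdots v_lv_1\cdots v_{i-1},$$
and that the necklace bracket is $[a,b]=\mathrm{Ham}(a)\cdot b$.

Choose a basis $x,y,y^*,x_4,\dots,x_n$ of $W$ such that $\langle y^*,y\rangle=1$ and the other basis vectors are orthogonal to $y$ and $y^*$. For $f=h\partial_y\in\mathfrak g(K[x])$ put $\hat f=\mathrm{Ham}(|y^*h|)$. Write $h'\otimes h''$, with summation understood, for the double derivative of $h$ with respect to $y$. Then
$$\hat f(x)=0,\qquad\hat f(y)=h,\qquad\hat f(y^*)=-h''y^*h' .$$
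For $i\ge4$, the element $\hat f(x_i)$ involves only $x,y,y^*$ and is linear in $y^*$.

These formulas give $\hat f\cdot|y^*g|=|y^*(f(g)-h'gh'')|$ for $g\in K\langle x,y\rangle$. So $f\mapsto|y^*h|$ is a Lie algebra map. They also show that the projection $T(W)\to K\langle x,y\rangle$ intertwines $\hat f$ with $f$.

The matrix $J(\hat f)$ is triangular, with diagonal entries
$$0,\quad h'\otimes h'',\quad -h''\otimes h',\quad 0,\dots,0 .$$
Exchanging the tensor factors is an anti-automorphism of $A^e$, and reversing $k$ arguments has sign $(-1)^{k(k-1)/2}$. So, after restriction and projection, $\mathrm{Ham}^*\Phi_k$ becomes
$$\Phi_k+(-1)^{(k+1)/2}\,\Phi_k^\circ$$
on $\mathfrak g(K[x])$. This is not a coboundary, by Theorem A with $n=2$.

**Part (2).** The generators $\alpha_i,\beta_i$ of the standard system $\mathcal C$ generate the fundamental group of a subsurface of the same genus with one boundary component. Loops in this subsurface act trivially on the boundary generators $\gamma_j$. Restrict to these loops, and set $\gamma_j=1$ in the coefficients. This reduces the claim to a surface with one boundary component.

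Let $W$ be the first homology of that surface. By Kawazumi–Kuno [KK, Theorems 1.2.1 and 1.2.2], a symplectic expansion gives a filtered isomorphism $\widehat{K\pi}\cong\hat T(W)$ that carries $\sigma$ to $\mathrm{Ham}$, for a suitable sign of the intersection pairing. It therefore carries the Goldman bracket to the necklace bracket.

The connection $\nabla_{\mathcal C}$ has flat basis $(dc)c^{-1}$, $c\in\mathcal C$. Take the homology classes of the elements of $\mathcal C$ as the generators $x_i$. This flat basis is then obtained from $(dx_i)$ by a matrix $G$, with entries in the completion of $A^e$, whose constant term is the identity. Put
$$G_s=1+s(G-1),\qquad J_s=(dG_s+G_sJ)G_s^{-1},\qquad u_s=\dot G_sG_s^{-1},$$
where $d$ is the Chevalley–Eilenberg differential. Then
$$dJ_s=J_s^2,\qquad\dot J_s=du_s+u_sJ_s-J_su_s .$$
Since $k$ is odd, $d(J_s^{k-1})=0$, and cyclicity of the trace gives
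$$\frac{\partial}{\partial s}|\operatorname{tr}J_s^k|=k\,d\,|\operatorname{tr}u_sJ_s^{k-1}| .$$
Every homogeneous component is polynomial in $s$, so we may integrate from 0 to 1. Hence $\delta_k^{\sigma,\nabla_{\mathcal C}}\circ\mathrm{alt}$ is cohomologous to $\pm\mathrm{Ham}^*\Phi_k$.

Suppose the latter had a primitive on the completed Lie algebra. Restrict it to $|T(W)|$, and give a cyclic word of length $l$ in this Lie algebra the degree $l-2$. The degree-preserving component would be a primitive with values in the uncompleted module $|T(W)|^{\otimes2}$. Since $\dim W\ge4$, this contradicts part (1). ∎
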